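\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.7cm,top=2.9cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varepsilon}

\begin{document}

\title[Doubly critical Choquard equations]{Semiclassical states for a doubly critical Choquard equation with critical frequency: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Choquard equation
$$
-\vr^2\Delta u+V(x)u=\big(|x|^{-\mu}*|u|^{q}\big)|u|^{q-2}u+\big(|x|^{-\mu}*|u|^{p}\big)|u|^{p-2}u\quad\mbox{in }\R^N,
$$
where $N\geq3$, $0<\mu<N$, and $p$, $q$ are the lower and upper critical exponents for the Hardy--Littlewood--Sobolev inequality. The potential $V$ is nonnegative and vanishes sufficiently fast at a point. Ding, Gao and Yang proved that, as $\vr\to0$, the equation has a ground state and arbitrarily many solutions of small energy. We give a short proof of this result, with the same hypotheses and the same estimates. Compactness follows from one absorption inequality that handles both critical terms. No Brezis--Lieb lemma, splitting of Palais--Smale sequences or best constant is needed.
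\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{8.5cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main results}

This note concerns semiclassical states of Choquard type equations
\begin{equation}\label{general}
-\vr^2\Delta u+V(x)u=\Big(\int_{\R^N}\frac{G(u(y))}{|x-y|^\mu}dy\Big)G'(u)\quad\mbox{in }\R^N,
\end{equation}
with $N\geq3$, $0<\mu<N$ and $\vr>0$ small. Their solutions give standing waves of a Schr\"odinger equation with long range self-interaction, in which $\vr$ plays the part of the Planck constant. The model case $N=3$, $\mu=1$, $G(u)=u^2$ arises in Pekar's theory of the polaron, and its variational study began with Lieb \cite{Li} and Lions \cite{Ls}. A survey can be found in \cite{guide}.

The variational approach rests on the following inequality, see \cite[Theorem 4.3]{LL}. We write $|\cdot|_t$ for the norm of $L^t(\R^N)$.

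\begin{Prop}[Hardy--Littlewood--Sobolev inequality]\label{HLS}
Let $s=\frac{2N}{2N-\mu}$. There is a constant $C(N,\mu)$ such that
$$
B(f,g):=\int_{\R^N}\int_{\R^N}\frac{f(x)g(y)}{|x-y|^\mu}dxdy
$$
satisfies $|B(f,g)|\leq C(N,\mu)|f|_s|g|_s$ for all $f,g\in L^s(\R^N)$.
\end{Prop}

Accordingly $B(|u|^r,|u|^r)$ is finite on $H^1(\R^N)$ when $r$ lies between the lower and upper critical exponents
$$
p:=\frac{2N-\mu}{N}\quad\mbox{and}\quad q:=\frac{2N-\mu}{N-2}.
$$
Note that $1<p<q$, $ps=2$ and $qs=2^*:=\frac{2N}{N-2}$.

Semiclassical states of the local Schr\"odinger equation were first constructed by Floer and Weinstein \cite{FW}. The case $\min V=0$, known as the critical frequency case, was studied by Byeon and Wang \cite{BW}, and by Ding and Lin \cite{DL} for nonlinearities of critical growth. For the Choquard equation, concentrating solutions were obtained in \cite{WW,MS2} and, with upper critical growth, in \cite{AGSY}. Yang and Ding \cite{YD} and Van Schaftingen and Xia \cite{SX} treated the critical frequency case for powers below $q$. Ding, Gao and Yang \cite{DGY} then considered the equation containing both critical powers,
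\begin{equation}\label{eq}
-\vr^2\Delta u+V(x)u=\Big(\int_{\R^N}\frac{|u(y)|^{q}}{|x-y|^\mu}dy\Big)|u|^{q-2}u+\Big(\int_{\R^N}\frac{|u(y)|^{p}}{|x-y|^\mu}dy\Big)|u|^{p-2}u\quad\mbox{in }\R^N,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item[$(V_1)$] $V$ is continuous, and $\mathcal V^b:=\{x\in\R^N:V(x)<b\}$ has finite measure for some $b>0$.
\item[$(V_2)$] $V\geq0$ and $V(0)=0$.
\item[$(V_3)$] $V(x)=o\big(|x|^{(1-2\tau)/\tau}\big)$ as $x\to0$, for some $0<\tau\leq\frac1{N-\mu+2}$.
\end{itemize}
Put
$$
\sigma:=(2-4\tau)\frac{p}{p-1}=\frac{2(1-2\tau)(2N-\mu)}{N-\mu}.
$$
The upper bound on $\tau$ says exactly that
\begin{equation}\label{sigma}
\sigma\geq\frac{2(2N-\mu)}{N-\mu+2}=\frac{2q}{q-1}.
\end{equation}
In particular $\sigma-2=\frac{2N(1-4\tau)+4\mu\tau}{N-\mu}>0$.

Our aim is a simpler proof of their existence and multiplicity theorems for \eqref{eq}. A ground state means a nontrivial solution whose energy is least among all nontrivial solutions.

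\begin{thm}\label{T1}
Assume $(V_1)$--$(V_3)$. To each $\delta>0$ there corresponds $\mathcal E_\delta>0$ such that, for $0<\vr\leq\mathcal E_\delta$, equation \eqref{eq} has a ground state $u_\vr$ with
\begin{equation}\label{bounds}
\int_{\R^N}\big(\vr^2|\nabla u_\vr|^2+V(x)u_\vr^2\big)dx\leq\delta\vr^\sigma
\quad\mbox{and}\quad
\|u_\vr\|_{H^1}^2\leq C_0\delta\vr^{\sigma-2}.
\end{equation}
Here $C_0$ depends only on $N$, $b$ and the measure of $\mathcal V^b$. In particular $u_\vr\to0$ in $H^1(\R^N)$ as $\vr\to0$.
\end{thm}

\begin{thm}\label{T2}
Assume $(V_1)$--$(V_3)$. To each $m\in\N$ and $\delta>0$ there corresponds $\mathcal E_{m\delta}>0$ such that, for $0<\vr\leq\mathcal E_{m\delta}$, equation \eqref{eq} has at least $m$ pairs $\pm u_\vr$ of nontrivial solutions, all satisfying \eqref{bounds}.
\end{thm}

These are Theorems 1.3 and 1.4 of \cite{DGY}. There the first bound in \eqref{bounds} carries the extra factor $2^{\frac{2N-\mu}{N-\mu}}$, respectively $m2^{\frac{2N-\mu}{N-\mu}}$, which is immaterial because $\delta$ is arbitrary.

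The main difficulty is the Palais--Smale condition. In \cite{DGY} one first identifies the weak limit $u$ of a Palais--Smale sequence $\{u_n\}$ as a solution. One then splits both the energy and its derivative, using the nonlocal Brezis--Lieb lemma of \cite{GY}, to see that $\{u_n-u\}$ is again a Palais--Smale sequence. Finally the mass of $u_n-u$ is estimated, and its energy is compared with a threshold given by a best constant.

We bypass these steps by testing the derivative at $u_n$ against $u_n-u$. Up to $o(1)$, each nonlocal term is then of order $r+1>2$ in $u_n-u$, where $r=p$ or $q$, and at low energy it is absorbed by the quadratic part. The resulting threshold has a non-optimal constant, but this costs nothing, since the relevant levels are $o(\vr^{2q/(q-1)})$. In addition, a single dilation of an arbitrary finite dimensional space gives the energy estimates for both theorems, with no need for test functions with disjoint supports.

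Several ingredients come from earlier work. The plan of placing small minimax levels below a compactness threshold is that of \cite{DL,YD,DGY}, and the length scale $\vr^{2\tau}$ is taken from \cite{DGY}. Testing against $u_n-u$ is a classical device from the theory of monotone operators. That the quadratic part controls a critical term on small balls was exploited, for weak lower semicontinuity in a local problem, by Faraci and Farkas \cite{FF}. Pairing a weakly null sequence with a fixed Riesz potential is also a step in the proof of the nonlocal Brezis--Lieb lemma by Moroz and Van Schaftingen \cite{MS1}.

\begin{Rem}
The paper \cite{DGY} also states a logically independent result, its Theorem 1.5, on a different problem: the lower critical term is absent and $V\in L^{N/2}(\R^N)$. That result is not reproved here, and we make no claim about it.
\end{Rem}

All functions are real valued, and $B_R$ is the open ball of radius $R$ about the origin. The letters $C,C_0,C_1$ denote positive constants depending at most on $N$, $\mu$, $b$ and the measure of $\mathcal V^b$; they never depend on $\vr$. A $(PS)_c$ sequence for a functional $I$ is a sequence with $I(u_n)\to c$ and $I'(u_n)\to0$. The $(PS)_c$ condition holds if every such sequence has a convergent subsequence.

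The note is organized as follows. Section 2 opens with the variational setting. In Section 2.1 we prove the energy estimate and the compactness lemma and deduce Theorem \ref{T1}. Theorem \ref{T2} follows from the same lemmas in Section 2.2.

\section{The problem with two critical exponents}

From now on $(V_1)$--$(V_3)$ hold and $0<\vr\leq1$. We work in
$$
E:=\Big\{u\in H^1(\R^N):\int_{\R^N}V(x)u^2dx<\infty\Big\},\qquad
(u,v)_\vr:=\int_{\R^N}\big(\vr^2\nabla u\cdot\nabla v+V(x)uv\big)dx,
$$
with the associated norm $\|\cdot\|_\vr$. Since $V\geq b$ outside $\mathcal V^b$,
\begin{equation}\label{mass}
|u|_2^2\leq\frac1b\|u\|_\vr^2+\int_{\mathcal V^b}u^2dx.
\end{equation}
By the H\"older and Sobolev inequalities, the last integral is at most $C|\nabla u|_2^2$. Hence
\begin{equation}\label{embed}
\|u\|_{H^1}^2\leq C_0\vr^{-2}\|u\|_\vr^2
\quad\mbox{and}\quad
|u|_{rs}^2\leq C\vr^{-2}\|u\|_\vr^2\quad\mbox{for }r\in\{p,q\},
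\end{equation}
and $E$ is a Hilbert space. The energy of \eqref{eq} is the even functional
$$
I_\vr(u):=\frac12\|u\|_\vr^2-\frac1{2p}D_p(u)-\frac1{2q}D_q(u),\qquad D_r(u):=B(|u|^r,|u|^r).
$$
For $r>1$ the map $u\mapsto|u|^r$ is of class $\mathcal C^1$ from $L^{rs}$ to $L^s$. So $I_\vr\in\mathcal C^1(E,\R)$ by Proposition \ref{HLS}, with
\begin{equation}\label{derivative}
\langle I_\vr'(u),v\rangle=(u,v)_\vr-\sum_{r\in\{p,q\}}B\big(|u|^r,|u|^{r-2}uv\big),
\end{equation}
and its critical points are the weak solutions of \eqref{eq}. Since $p<q$,
\begin{equation}\label{coercive}
I_\vr(u)-\frac1{2p}\langle I_\vr'(u),u\rangle\geq\gamma\|u\|_\vr^2,\qquad\mbox{where }\gamma:=\frac{p-1}{2p}.
\end{equation}

\subsection{Existence of a ground state}

We use the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR} in the following standard form. It is due to Bartolo, Benci and Fortunato \cite{BBF}, and is the codimension zero case of \cite[Theorem 2.5]{CFS}. Theorem \ref{T1} needs only $m=1$, which is a consequence of the ordinary mountain pass theorem.

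\begin{lem}\label{SMP}
Let $H$ be a real Hilbert space and let $I\in\mathcal C^1(H,\R)$ be even, with $I(0)=0$. Suppose that $\inf_{\|u\|=\rho}I(u)>0$ for some $\rho>0$, and that $I$ satisfies the $(PS)_c$ condition for $0<c<\beta$. If $F\subset H$ is a subspace of finite dimension $m\geq1$ and $\sup_FI<\beta$, then $I$ has at least $m$ pairs of critical points with critical values in $(0,\sup_FI]$.
\end{lem}

Its hypotheses are checked in Lemmas \ref{sphere}, \ref{level} and \ref{PS}.

\begin{lem}\label{sphere}
There is $\rho_\vr>0$ such that $\inf\{I_\vr(u):\|u\|_\vr=\rho_\vr\}>0$.
\end{lem}

\begin{proof}
Proposition \ref{HLS} and \eqref{embed} give $D_r(u)\leq C\vr^{-2r}\|u\|_\vr^{2r}$ for $r\in\{p,q\}$, and $2r>2$.
\end{proof}

\begin{lem}\label{level}
Given $m\in\N$ and $\delta>0$, there is $\mathcal E_{m\delta}\in(0,1]$ such that, for $\vr\leq\mathcal E_{m\delta}$, some $m$-dimensional subspace $F_\vr\subset E$ satisfies $\sup_{F_\vr}I_\vr\leq\gamma\delta\vr^\sigma$.
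\end{lem}

\begin{proof}
Fix any $m$-dimensional subspace $F\subset\mathcal C_0^\infty(B_1)$. By homogeneity and the compactness of the unit sphere of $F$, there is $K>0$ with $\|\varphi\|_{H^1}^2\leq KD_p(\varphi)^{1/p}$ on $F$. Define $R>0$ by $(K/R^2)^{p/(p-1)}=\delta$, and set
$$
\ell:=R\vr^{2\tau},\qquad F_\vr:=\{\varphi(\cdot/\ell):\varphi\in F\}.
$$
By $(V_3)$ we have $\sup_{B_\ell}V=o(\vr^{2-4\tau})$ as $\vr\to0$. Thus $V\leq R^{-2}\vr^{2-4\tau}=\vr^2\ell^{-2}$ on $B_\ell$ for all small $\vr$.

For such $\vr$, let $u=\varphi(\cdot/\ell)\in F_\vr$ and put $d:=D_p(u)^{1/p}=\ell^ND_p(\varphi)^{1/p}$. Then
$$
\|u\|_\vr^2\leq\vr^2\ell^{N-2}\|\varphi\|_{H^1}^2\leq ad,\qquad\mbox{where }a:=KR^{-2}\vr^{2-4\tau}.
$$
Dropping $D_q$ and using Young's inequality, we get
$$
I_\vr(u)\leq\frac12\Big(ad-\frac{d^p}p\Big)\leq\gamma a^{\frac p{p-1}}=\gamma\delta\vr^\sigma.\qedhere
$$
\end{proof}

Compactness will come from the following textbook fact, whose proof we recall.

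\begin{lem}\label{weak}
Let $1<t<\infty$. If $g_n\geq0$ is bounded in $L^t(\R^N)$ and $g_n\to0$ a.e., then $g_n\rightharpoonup0$ weakly in $L^t(\R^N)$.
\end{lem}

\begin{proof}
Let $t'=t/(t-1)$ and $0\leq h\in L^{t'}(\R^N)$. For every $M>0$ we have $hg_n\leq\min\{hg_n,Mh^{t'}\}+M^{1-t}g_n^t$. Integrate, let $n\to\infty$ using dominated convergence, and then let $M\to\infty$.
\end{proof}

\begin{lem}\label{PS}
There is $\kappa>0$, independent of $\vr$, such that $I_\vr$ satisfies the $(PS)_c$ condition for all
$$
0<c<\beta_\vr:=\gamma\kappa\vr^{\frac{2q}{q-1}}.
$$
\end{lem}

\begin{proof}
The number $\kappa$ is chosen at the end, and the constants below do not depend on it. Let $\{u_n\}$ be a $(PS)_c$ sequence with $c<\beta_\vr$. By \eqref{coercive} it is bounded, and $\|u_n\|_\vr^2\leq\kappa\vr^{2q/(q-1)}$ for large $n$. Along a subsequence, $u_n\rightharpoonup u$ in $E$ and $u_n\to u$ a.e., and $u$ obeys the same bound. Put $w_n:=u_n-u$. By \eqref{embed},
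\begin{equation}\label{small}
|u_n|_{rs}^2+|w_n|_{rs}^2\leq C\kappa\vr^{\frac2{q-1}}\quad\mbox{for }r\in\{p,q\}\mbox{ and large }n.
\end{equation}

Fix $r\in\{p,q\}$ and let $g_n:=|u_n|^{r-1}|w_n|$. Then $g_n\to0$ a.e., and $|g_n|_s\leq|u_n|_{rs}^{r-1}|w_n|_{rs}$ by H\"older's inequality. Since $B(|u|^r,\cdot)$ is a bounded linear functional on $L^s$, Lemma \ref{weak} gives $B(|u|^r,g_n)\to0$. Now use $|u_n|^r\leq2^r(|u|^r+|w_n|^r)$, Proposition \ref{HLS} and \eqref{small} in turn:
\begin{equation}\label{key}
\begin{aligned}
B\big(|u_n|^r,|u_n|^{r-2}u_nw_n\big)&\leq2^rB(|w_n|^r,g_n)+o(1)\\
&\leq C|u_n|_{rs}^{r-1}|w_n|_{rs}^{r+1}+o(1)\\
&\leq C\big(\kappa\vr^{\frac2{q-1}}\big)^{r-1}|w_n|_{rs}^2+o(1).
\end{aligned}
\end{equation}

In both cases the right-hand side is at most $C\kappa^{r-1}\|w_n\|_\vr^2+o(1)$. For $r=q$ this holds because $\vr^2|w_n|_{2^*}^2\leq C\|w_n\|_\vr^2$ by \eqref{embed}. For $r=p$, Lemma \ref{weak} gives $w_n^2\rightharpoonup0$ in $L^{2^*/2}$. As $\mathcal V^b$ has finite measure, $\int_{\mathcal V^b}w_n^2dx\to0$, and so $|w_n|_2^2\leq b^{-1}\|w_n\|_\vr^2+o(1)$ by \eqref{mass}. Since $\vr\leq1$, this suffices.

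Finally, $(u,w_n)_\vr\to0$ and $\langle I_\vr'(u_n),w_n\rangle\to0$. Hence \eqref{derivative} and \eqref{key} yield
$$
\|w_n\|_\vr^2=(u_n,w_n)_\vr+o(1)\leq C_1\big(\kappa^{p-1}+\kappa^{q-1}\big)\|w_n\|_\vr^2+o(1).
$$
If $\kappa$ is chosen with $C_1(\kappa^{p-1}+\kappa^{q-1})\leq\frac12$, then $w_n\to0$ in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Decreasing $\delta$ only strengthens the conclusion, so we assume $\delta<\kappa$. Then \eqref{sigma} gives
\begin{equation}\label{below}
\gamma\delta\vr^\sigma<\beta_\vr\quad\mbox{for all }0<\vr\leq1.
\end{equation}
Let $\vr\leq\mathcal E_\delta:=\mathcal E_{1\delta}$ and define
$$
c_\vr:=\inf_{v\in E\setminus\{0\}}\ \sup_{t\in\R}I_\vr(tv).
$$
Lemmas \ref{sphere} and \ref{level} show that $0<c_\vr\leq\gamma\delta\vr^\sigma<\beta_\vr$.

Every nontrivial critical point $u$ has energy at least $c_\vr$. Indeed, for $t>0$,
$$
\frac1t\frac{d}{dt}I_\vr(tu)=\|u\|_\vr^2-t^{2p-2}D_p(u)-t^{2q-2}D_q(u)
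$$
is decreasing in $t$ and vanishes at $t=1$, so that $I_\vr(u)=\sup_{t\in\R}I_\vr(tu)$.

Choose one-dimensional subspaces $L_n$ with $\sup_{L_n}I_\vr<\beta_\vr$ and $\sup_{L_n}I_\vr\to c_\vr$. By Lemmas \ref{SMP}, \ref{sphere} and \ref{PS}, there are nontrivial critical points $u_n$ with $c_\vr\leq I_\vr(u_n)\leq\sup_{L_n}I_\vr$. They form a $(PS)_{c_\vr}$ sequence, so by Lemma \ref{PS} a subsequence converges to a critical point $u_\vr$ with $I_\vr(u_\vr)=c_\vr>0$. Thus $u_\vr$ is a ground state. By \eqref{coercive}, $\|u_\vr\|_\vr^2\leq c_\vr/\gamma\leq\delta\vr^\sigma$, and \eqref{embed} gives the second estimate in \eqref{bounds}.
\end{proof}

\subsection{Multiplicity of semiclassical states}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume again that $\delta<\kappa$, and let $\vr\leq\mathcal E_{m\delta}$. By \eqref{below}, the $m$-dimensional space of Lemma \ref{level} satisfies $\sup_{F_\vr}I_\vr\leq\gamma\delta\vr^\sigma<\beta_\vr$. Lemmas \ref{SMP}, \ref{sphere} and \ref{PS} then give $m$ pairs of critical points $\pm u_\vr$ with $0<I_\vr(u_\vr)\leq\gamma\delta\vr^\sigma$. Each of them satisfies \eqref{bounds}, by \eqref{coercive} and \eqref{embed}.
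\end{proof}

\end{document}
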